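\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\brd}{\mathrm{BRD}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tl}{T^{\mathrm{lab}}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\tl}{\trianglelefteq}

\begin{document}
\title[Big Ramsey degrees of the generic partial order]{The size of the big Ramsey degrees of the generic partial order, and a canonical Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

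\begin{abstract}
Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker showed that the big Ramsey degree of a finite poset $\bQ$ in the generic partial order is the number of its labelled diaries. We evaluate this number asymptotically for every $\bQ$. If $\bQ$ has $n$ elements, then up to a factor $e^{O(n^2)}$ it is the square root of the number of linear extensions of $\bQ^{\op}\times\bQ$. Its logarithm lies between $(\frac12-o(1))n^2\log n$ and $(1+o(1))n^2\log n$, and is asymptotic to an explicit function of the Greene--Kleitman numbers of $\bQ$. We also extend their theorem to arbitrarily many colours, with a complete and irredundant list of canonical colourings.
\end{abstract}
\maketitle

\section{Introduction}

We strengthen the characterisation of the big Ramsey degrees of the generic partial order $\bP$ from \cite{BCD} in two ways. We determine how large the degrees are, and we remove the assumption that the number of colours is finite.

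Here $\bP$ is the countable homogeneous poset into which all countable posets embed, and a \emph{copy of $\bP$} is a subposet of $\bP$ isomorphic to it. The \emph{big Ramsey degree} $\brd(\bQ)$ of a finite poset $\bQ$ is the least $t$ such that every finite colouring of the set $\emb(\bQ,\bP)$ of embeddings takes at most $t$ values on $\emb(\bQ,\bP')$ for some copy $\bP'$ of $\bP$. The closest earlier results are the following.
\begin{enumerate}
\item The big Ramsey degrees of the rationals are the odd tangent numbers, by a theorem of Devlin \cite{Dev}. Larson \cite{Lar} counted the degrees of the Rado graph. Values for small graphs in the triangle-free and $K_4$-free Henson graphs are computed in \cite{HKVZ}.
\item Hubi\v cka \cite{Hub} proved that $\brd(\bQ)$ is finite. A new proof, together with a Ramsey theorem for poset coding trees, was given by Hubi\v cka, Kone\v cn\'y and Smol\'ik \cite{HKS}.
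\item Balko et al.\ \cite{BCD} identified $\brd(\bQ)$ with a number of trees called poset-diaries, and counted these by computer for $|Q|\le4$. For instance, the chains with $1,2,3,4$ elements have degrees $1,2,52,11000$. To our knowledge the rate of growth was not known, even for chains.
\item Colourings with arbitrarily many colours were classified by Erd\H os and Rado \cite{ER} for $\omega$, and studied by Vuksanovi\'c \cite{Vuk1,Vuk2} for the rationals and for trees and by Vlitas \cite{Vli} for the Cantor space. Dasilva Barbosa \cite{Bar} gave general conditions for a finite list of canonical colourings to exist. Ma\v sulovi\'c \cite{Mas} proved a canonical theorem for finite ordered posets.
\end{enumerate}

Write $e(\mathbf R)$ for the number of linear extensions of a finite poset $\mathbf R$. This is the small Ramsey degree of $\mathbf R$, for embeddings, in the class of finite posets \cite{NR,PTW}. The poset $\bQ^{\op}\times\bQ$ consists of all pairs of elements of $\bQ$, with $(x,y)\le(x',y')$ if and only if $x'\le x$ and $y\le y'$. Logarithms are natural and all implied constants are absolute.

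\begin{theorem}\label{thm:size}
Let $\bQ$ be a poset with $n\ge2$ elements and $m$ unordered incomparable pairs, and put $N=\binom n2$. Then
\[
n^{-n}\,2^{-m}\binom{N+m}{m}^{-2}\le\frac{\brd(\bQ)}{\sqrt{e(\bQ^{\op}\times\bQ)}}\le n^{5n}\binom Nm .
\]
In particular
\[
\log\brd(\bQ)=\tfrac12\log e(\bQ^{\op}\times\bQ)+O\big(n\log n+m\log(n^2/m)\big),
\]
where the last term is $0$ if $m=0$. The error is always $O(n^2)$, and for antichains it is not $o(n^2)$.
\end{theorem}

Let $\alpha_k(\bQ)$ be the largest size of a union of $k$ antichains of $\bQ$. These are the numbers studied by Greene and Kleitman \cite{GK}.

\begin{theorem}\label{thm:GK}
For every poset $\bQ$ with $n\ge3$ elements,
\[
\log\brd(\bQ)=\frac12\sum_{k=1}^n\frac{n^2+\alpha_k(\bQ)^2}{k}+O(n^2\log\log n).
\]
\end{theorem}

The main term is at least $\frac12n^2\log n$, so this is an asymptotic formula, uniformly in $\bQ$.

\begin{corollary}\label{cor:hw}
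If $\bQ$ has $n\ge2$ elements, height $h$ and width $w$, then
\[
\tfrac12n^2\log(n^2/h)-O(n^2)\le\log\brd(\bQ)\le\tfrac12n^2\log(nw)+O(n^2).
\]
If $\bQ$ is a chain, then $\log\brd(\bQ)=\frac12n^2\log n+(\frac14-\log2)n^2+O(n\log n)$.
\end{corollary}

\begin{example}
For posets of bounded height, and so for almost all posets \cite{KR}, we get $\log\brd(\bQ)=n^2\log n+O(n^2)$. Bounded width gives $\frac12n^2\log n+O(n^2)$. A linear sum of $n/w$ antichains of size $w$ gives $\frac12n^2\log(nw)+O(n^2)$, so every leading coefficient in $[\frac12,1]$ occurs.
\end{example}

To state the canonical theorem we recall the diaries of \cite{BCD}, in a form that does not mention words.

\begin{definition}[Level structures and moves]\label{def:moves}
A \emph{level structure} is a finite set with a linear order $\lex$ in which each pair $u\lex v$ has exactly one of the labels $u\prec v$, $u\perp v$ or \emph{open}. We treat $\perp$ as symmetric. We write $u\tl v$ if $u=v$, or if $u\lex v$ and $u\not\perp v$. We require:
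\begin{enumerate}[label=(L\arabic*)]
\item $\tl$ is transitive;
\item $u\tl v\prec w\tl z$ implies $u\prec z$.
\end{enumerate}
Each of the following \emph{moves} turns a level structure into a level structure.
\begin{enumerate}
\item \textbf{Leaf:} delete a point $v$ that lies in no open pair.
\item \textbf{Splitting:} replace a point $v$ by consecutive points $v^0\lex v^1$ which form an open pair and inherit all labels of $v$.
\item \textbf{New $\perp$:} give the label $\perp$ to an open pair $v\lex w$, provided that
\begin{enumerate}
\item[(A)] each $u$ with $v\lex u\lex w$ satisfies $u\perp v$ or $u\perp w$.
\end{enumerate}
\item \textbf{New $\prec$:} give the label $\prec$ to an open pair $v\lex w$, provided that
\begin{enumerate}
\item[(B)] each $u\lex v$ satisfies $u\prec w$ or $u\perp v$, and each $u$ with $w\lex u$ satisfies $v\prec u$ or $w\perp u$.
\end{enumerate}
\end{enumerate}
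The point $v$, or the two points $v,w$, are \emph{critical} for the move.
\end{definition}

\begin{definition}[Diaries]
Start with a single point and perform a sequence of moves, which is infinite or ends with the empty structure. The points of the successive level structures are the \emph{nodes}. They form a tree, and the deleted nodes are its \emph{leaves}. We write $|u|$ for the level of $u$ and $u|_\ell$ for its ancestor on level $\ell$. A node \emph{extends} its ancestors and itself. The sequence is a \emph{diary} if every node is extended by a leaf.

Two leaves inherit their $\lex$-order and their label from their ancestors on the level of the lower one. Thus $\prec$ is a strict partial order on the leaves, with linear extension $\lex$. Let $\Tl(\bQ)$ be the set of diaries equipped with an isomorphism from $\bQ$ to the poset of leaves.
\end{definition}

\begin{definition}[Closed sets]\label{def:closed}
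A set $X$ of nodes \emph{witnesses} a level if the move on that level is not a leaf move and every immediate successor of its critical nodes has an extension in $X$. We call $X$ \emph{closed} if:
\begin{enumerate}
\item $X$ meets every level that it witnesses;
\item whenever $X$ meets level $\ell$, it contains the critical nodes of that level and all $u|_\ell$ with $u\in X$, $|u|\ge\ell$.
\end{enumerate}
Intersections of closed sets are closed, and $\cl(X)$ denotes the least closed superset of $X$. An \emph{isomorphism} of closed sets preserves the order of levels, the tree order, the level structures, the moves, and the side ($v^0$ or $v^1$) taken above each splitting in the set.
\end{definition}

By \cite[Theorem 5.2]{BCD} there is a diary $D$ whose leaves form a poset isomorphic to $\bP$. We fix this $D$ and identify its leaves with $\bP$. For $f\in\emb(\bQ,\bP)$, the set $\cl(f[Q])$ with the inherited moves and the labelling $f$ is a member $S$ of $\Tl(\bQ)$, the \emph{type} of $f$. Let $\hat f$ be the isomorphism from $S$ to $\cl(f[Q])$.

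\begin{theorem}[{\cite[Theorems 1.7 and 8.1]{BCD}}]\label{thm:BCD}
For every finite poset $\bQ$ we have $\brd(\bQ)=|\Tl(\bQ)|$. Every member of $\Tl(\bQ)$ is the type of an embedding of $\bQ$ into any given copy of $\bP$.
\end{theorem}

A \emph{scheme} for $\bQ$ consists of a closed set $J_S\subseteq S$ for each $S\in\Tl(\bQ)$ and an equivalence relation $\sim$ on $\Tl(\bQ)$ such that $S\sim S'$ only if $J_S\cong J_{S'}$. It defines an equivalence relation on $\emb(\bQ,\bP)$: embeddings $f$ and $g$ of types $S$ and $S'$ are equivalent if
\[
S\sim S'\quad\text{and}\quad\hat f[J_S]=\hat g[J_{S'}].
\]

\begin{theorem}\label{thm:canon}
Let $\bQ$ be a finite poset and let $\chi$ be any function on $\emb(\bQ,\bP)$. There are a copy $\bP'$ of $\bP$ and a scheme such that, for all $f,g\in\emb(\bQ,\bP')$, we have $\chi(f)=\chi(g)$ if and only if $f$ and $g$ are equivalent under the scheme. Distinct schemes define distinct relations on every copy of $\bP$.
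\end{theorem}

The finite colourings of Theorem~\ref{thm:BCD} correspond to the schemes in which every $J_S$ is empty.

\begin{example}
The two-element chain has two diaries, each with $11$ closed sets. Of the $121$ pairs of closed sets, $11$ are isomorphic. Hence there are exactly $132$ canonical colourings of the comparable pairs of $\bP$.
\end{example}

\section{Preliminaries}

\subsection{Diaries}
In \cite[Definition 1.5]{BCD} a poset-diary is a set of words over $\{\mathrm L,\mathrm X,\mathrm R\}$, and open pairs are called unrelated. The conditions imposed there on a level are those of Definition~\ref{def:moves}. The letters appended on a level are determined by the move, and their effect on the level structure is the one we described \cite[Proposition 4.1]{BCD}. So the two notions of diary agree, and $\cl(X)$ for a set $X$ of leaves is the sub-diary $\tau(X)$ of \cite{BCD}. The last level of a finite diary is a leaf level, as in the counts in \cite[Example 1.6]{BCD}.

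A label other than ``open'' passes to all extensions. Consequently, if $x\preceq y$ are leaves, then $x|_\ell\tl y|_\ell$ on every level where both are defined. A move remains allowed in every substructure containing its critical points.

\subsection{Linear extensions}
The \emph{order polytope} of a finite poset $\mathbf R$ is the set of order-preserving maps $R\to[0,1]$. Its volume is $v(\mathbf R)=e(\mathbf R)/|R|!$. By a theorem of Stanley \cite{Sta}, this is also the volume of the \emph{chain polytope}, the set of maps $R\to[0,1]$ whose sum on every chain is at most $1$. Subsets of a poset always carry the induced order.

\begin{lemma}\label{lem:parts}
If $\mathbf R$ is partitioned into $G_1,\dots,G_r$, then
\[
r^{-|R|}\prod_iv(G_i)\le v(\mathbf R)\le\prod_iv(G_i).
\]
In particular, $v(\mathbf R)\ge r^{-|R|}$ if $\mathbf R$ has height at most $r$.
\end{lemma}
\begin{proof}
The chain polytope of $\mathbf R$ lies in the product of the chain polytopes of the $G_i$, and contains this product scaled by $1/r$. A poset of height at most $r$ is a union of $r$ antichains, and $v=1$ for an antichain.
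\end{proof}

In Sections~\ref{sec:upper}--\ref{sec:product} we fix $\bQ,n,m,N$ as in Theorem~\ref{thm:size} and put $\mathbf R=\bQ^{\op}\times\bQ$. For a linear extension $L$ of $\bQ$ consider the subposets
\[
C=\{(x,y):x<_{\bQ}y\},\qquad I=\{(x,y):x<_Ly,\ x\not<_{\bQ}y\}
\]
of $\mathbf R$. They have $N-m$ and $m$ elements. Let $d(L)$ be the number of members of $\Tl(\bQ)$ whose leaves are ordered by $\lex$ according to $L$. Theorem~\ref{thm:BCD} gives
\begin{equation}\label{eq:sum}
\brd(\bQ)=\sum_Ld(L).
\end{equation}

\section{Upper bounds}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For every $L$ we have $d(L)\le n^{4n}\binom Nm e(I)e(C)$.
\end{proposition}
\begin{proof}
Take a diary counted by $d(L)$. For $(x,y)\in I\cup C$, let $t(x,y)$ be the level whose move gives the label $\perp$ or $\prec$ to the ancestors of $x$ and $y$. We first show that $t$ is weakly increasing on $I$ and weakly decreasing on $C$. Let $(x,y)\le(x',y')$ in $\mathbf R$.

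Suppose that both pairs are in $I$ and $t(x,y)>\ell=t(x',y')$. All four leaves have ancestors on level $\ell+1$, and these satisfy $x'\tl x\tl y\tl y'$. By (L1) this contradicts $x'\perp y'$ on that level.

Suppose that both pairs are in $C$ and $t(x',y')>\ell=t(x,y)$. The ancestors on level $\ell+1$ satisfy $x'\tl x\prec y\tl y'$. By (L2) we have $x'\prec y'$ on that level, again a contradiction.

We now encode the diary by a sequence of letters, written level by level. For a leaf move, write the leaf. A splitting separates exactly one pair of $L$-consecutive leaves; write a letter for the gap between them. For a new $\perp$ or $\prec$ on level $\ell$, write all pairs with $t(x,y)=\ell$. List them according to a fixed linear extension of $\mathbf R$ in the case of $\perp$, and in the reverse order in the case of $\prec$.

The sequence determines the diary. Indeed, identify a node with the set of leaves extending it. Then each letter specifies the next move, except that a pair whose label has already been decided is skipped.

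The letters from $I$ form a linear extension of $I$, and those from $C$ form a reversed linear extension of $C$. There are $\binom Nm$ ways to merge these two sequences. The remaining $2n-1$ letters can be inserted in at most $(N+2n-1)^{2n-1}\le n^{4n}$ ways, since $N+2n-1\le n^2$.
\end{proof}

\section{The lower bound}

Condition (A) offers two alternatives for each $u$, so the allowed orders of the new $\perp$ moves are not in general the linear extensions of a poset. We sort the pairs by their position in a binary subdivision of $L$. This settles the alternatives at a small cost.

\begin{proposition}\label{prop:lower}
For every $L$ we have $d(L)\ge\binom{N+m}{m}^{-1}e(I)e(C)$.
\end{proposition}
\begin{proof}
Cut $(Q,L)$ into two intervals whose sizes differ by at most one, and repeat this inside each interval. The \emph{depth} of a pair is the largest $j$ such that both its elements lie in one interval after $j$ rounds. These intervals have at most $1+(n-1)/2^j$ elements, so at most $N/2^j$ pairs have depth at least $j$. Hence the depths of all pairs sum to at most $N$.

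Let $I_j$ be the set of pairs in $I$ of depth $j$. A linear extension of $I$ is determined by its restrictions to the sets $I_j$ and by its sequence of depths. The latter is a sequence of $m$ non-negative integers with sum at most $N$. Therefore
\begin{equation}\label{eq:depth}
e(I)\le\binom{N+m}{m}\prod_je(I_j).
\end{equation}

Choose a linear extension of each $I_j$ and one of $C$, and build a diary in four stages.
\begin{enumerate}
\item By $n-1$ splittings create $n$ nodes with all pairs open. Identify them with $(Q,L)$.
\item Label the pairs of $I$ by $\perp$, in order of decreasing depth, using the chosen order inside each $I_j$.
\item Label the pairs of $C$ by $\prec$, in the reverse of the chosen order.
\item Delete the nodes as leaves, from left to right.
\end{enumerate}

We check (A) at the moment when $(x,z)\in I_j$ is labelled. Let $x<_Ly<_Lz$. Round $j+1$ separates $x$ from $z$. Suppose first that it leaves $y$ with $x$, so that $(x,y)$ has depth greater than $j$. If $(x,y)\in I$, it is already labelled $\perp$. Otherwise $x<_{\bQ}y$. Then $y\not<_{\bQ}z$, so $(y,z)\in I_j$. Since $(y,z)<(x,z)$ in $\mathbf R$, the pair $(y,z)$ is already labelled $\perp$. Similarly, if $y$ stays with $z$, then either $(y,z)\in I$ has greater depth, or $(x,y)\in I_j$ and $(x,y)<(x,z)$.

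We check (B) at the moment when $(x,y)\in C$ is labelled. If $u<_Lx$ and $u\not\perp x$, then $u<_{\bQ}x$. Thus $(u,y)\in C$ lies above $(x,y)$ and is already labelled $\prec$. The condition to the right of $y$ is symmetric.

Different choices give different diaries. So $d(L)\ge e(C)\prod_je(I_j)$, and \eqref{eq:depth} completes the proof.
\end{proof}

\section{Linear extensions of the product}\label{sec:product}

The next proof applies the Brunn--Minkowski inequality to an order polytope, a method used by Kahn and Linial \cite{KL}.

\begin{proposition}\label{prop:product}
For every $L$ we have
\[
e(I)e(C)\le\sqrt{e(\mathbf R)}\le n^n2^m\binom Nm e(I)e(C).
\]
\end{proposition}
\begin{proof}
The transposition $(x,y)\mapsto(y,x)$ is an order-reversing bijection of $\mathbf R$. Let $C^*$ and $I^*$ be the images of $C$ and $I$, and let $\Delta$ be the diagonal. The sets $C$, $I\cup C$ and $\Delta\cup I\cup C$ are upward closed, and $C^*$ is downward closed. So concatenating linear extensions of $C^*,I^*,\Delta,I,C$ gives a linear extension of $\mathbf R$. This proves the first inequality.

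For $a\in[0,1]^\Delta$, let $V(a)$ be the $2N$-dimensional volume of the set of points of the order polytope of $\mathbf R$ whose restriction to $\Delta$ is $a$. The polytope is invariant under replacing $t(x,y)$ by $1-t(y,x)$. Hence $V(a)=V(\mathbf 1-a)$. By the Brunn--Minkowski inequality, $V^{1/(2N)}$ is concave on the projection of the polytope. Thus $V$ is largest at $\frac12\mathbf 1$, and $v(\mathbf R)=\int V\le V(\frac12\mathbf 1)$.

An order-preserving map equal to $\frac12$ on $\Delta$ is at least $\frac12$ on $C$ and at most $\frac12$ on $C^*$. It follows that
\[
\frac{e(\mathbf R)}{(n^2)!}\le\left(2^{-(N-m)}\,\frac{e(C)}{(N-m)!}\cdot\frac{e(I)}{m!}\right)^2.
\]
Since $n^2=2N+n$, we have $(n^2)!\le n^{2n}(2N)!\le n^{2n}4^N(N!)^2$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The sum \eqref{eq:sum} has between $1$ and $n^n$ terms. The two bounds follow from Propositions~\ref{prop:upper}, \ref{prop:lower} and~\ref{prop:product}, using $\binom Nm\le\binom{N+m}m$. For $m>0$ we have $\log\binom{N+m}m\le m+m\log(n^2/m)$ and $n^2/m>2$, which gives the error term.

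For an antichain, Proposition~\ref{prop:upper} gives $\brd(\bQ)\le n^{5n}N!$. On the other hand $\sqrt{e(\mathbf R)}=\sqrt{(n^2)!}\ge2^NN!/\sqrt{2N+1}$. So the error has order $n^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hw}]
The poset $\mathbf R$ has height less than $2h$, so $e(\mathbf R)\ge(n^2)!/(2h)^{n^2}$ by Lemma~\ref{lem:parts}. By Dilworth's theorem it is a union of $nw$ chains, so $e(\mathbf R)\le(nw)^{n^2}$. Now apply Theorem~\ref{thm:size}.

For a chain, Propositions~\ref{prop:upper} and~\ref{prop:lower} give $e(C)\le\brd(\bQ)\le n^{4n}e(C)$. Here $C$ is dual to the staircase Young diagram with $n-1$ rows. By the hook length formula, $e(C)=N!/\prod_{k<n}(2k-1)^{n-k}$. The claim follows from
\begin{align*}
\log N!&=n^2\log n-\tfrac12(1+\log2)n^2+O(n\log n),\\
\sum_{k<n}(n-k)\log(2k-1)&=\tfrac12n^2\log(2n)-\tfrac34n^2+O(n\log n).\qedhere
\end{align*}
\end{proof}

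Estimates of the number of linear extensions through the chain polytope, greedy chain partitions and Greene--Kleitman numbers go back to \cite{KK}, \cite{CFJJM} and \cite{BP}, respectively. We need a version for the product, which we prove directly.

\begin{proof}[Proof of Theorem~\ref{thm:GK}]
Put $\beta_k=n^2-\alpha_k(\bQ)^2$ and $\sigma=\sum_k\beta_k/k$. The sequence $\beta_k$ is non-increasing, is at most $n^2$, and vanishes for $k\ge n$. Hence
\[
\sum_{k\ge1}\beta_k\log(1+1/k)=\sigma+O(n^2),\qquad\log2\sum_{j\ge0}\beta_{2^j}=\sigma+O(n^2).
\]
We have $\log(n^2)!=2\sum_{k\le n}n^2/k+O(n^2)$. By Theorem~\ref{thm:size} it therefore suffices to prove that $-\log v(\mathbf R)=\sigma+O(n^2\log\log n)$.

Partition $\bQ$ into chains by repeatedly removing a longest chain. Let $c(x)$ be the size of the chain containing $x$. The set $\{x:c(x)\le k\}$ has height at most $k$, so it has at most $\alpha_k(\bQ)$ elements. The product of two of our chains, of sizes $a$ and $b$, splits into chains of $\mathbf R$ of size $\max(a,b)$. A chain of size $c$ has $-\log v=\log c!\ge c\log c-c$. By Lemma~\ref{lem:parts},
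\[
-\log v(\mathbf R)\ge\sum_{x,y}\log\max(c(x),c(y))-n^2\ge\sum_{k\ge1}\beta_k\log(1+1/k)-n^2.
\]

For the other direction put $r=\lceil\log_2n\rceil$. For $0\le j\le r$ choose a largest union $X_j$ of $2^j$ antichains. Put $Y_j=X_0\cup\dots\cup X_j$ and $Y_{-1}=\emptyset$, and note that $Y_r=Q$. The sets $G_j=Y_j^2\setminus Y_{j-1}^2$ partition $\mathbf R$. Since $Y_j$ has height less than $2^{j+1}$, the set $G_j$ has height less than $2^{j+2}$. Lemma~\ref{lem:parts} gives
\[
-\log v(\mathbf R)\le n^2\log(r+1)+\log2\sum_j(j+2)|G_j|.
\]
Finally, $\sum_j|G_j|=n^2$ and $\sum_jj|G_j|=\sum_{j<r}(n^2-|Y_j|^2)\le\sum_j\beta_{2^j}$.
\end{proof}

\section{Closed sets and sketches}

We turn to Theorem~\ref{thm:canon}. The first step is a Ramsey theorem for arbitrary finite closed sets.

\begin{definition}[Sketches]
A \emph{sketch} $K$ is a finite, possibly empty, sequence $K_0,\dots,K_{r-1}$ of non-empty level structures with a move on each, such that $K_0$ is a single point and $K_{i+1}$ is a substructure of the result of the move on $K_i$. The other points of this result are \emph{discarded}; after the last move all points are discarded. Nodes, witnessing and closed sets are defined as for diaries, and $|K|$ is the number of nodes.
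\end{definition}

Let $K$ be a finite closed set in a diary or sketch, and let $\ell<\ell'$ be consecutive levels that it meets. No level between them is witnessed by $K$. So $u\mapsto u|_{\ell+1}$ is injective on the nodes of $K$ on level $\ell'$, and preserves their order and labels. For the same reason the lowest level of $K$ is a single node. Thus $K$ with the inherited moves is a sketch, the \emph{type} of $K$. A subset of $K$ is closed in this sketch if and only if it is closed in the ambient one, and its type is the same in both.

A \emph{copy} of a sketch $K$ is a closed set $A$ of type $K$. The isomorphism from $K$ to $A$ is unique, and we write $A(J)$ for the image of $J\subseteq K$. The \emph{type of a pair} $(A,B)$ of finite closed sets is the sketch $\cl(A\cup B)$ with $A$ and $B$ marked. This closure consists of the restrictions of members of $A\cup B$ to the levels which $A\cup B$ meets or witnesses. Two nodes witness at most two levels. Hence there are only finitely many types of pairs of copies of two given sketches.

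To \emph{retire} a point $z$ of a level structure, label every open pair containing $z$ by $\perp$, and then delete $z$ as a leaf. We treat first the pairs to the left of $z$ and then those to the right, each time from the nearest to the farthest. These moves are allowed. Indeed, when an open pair $u\lex z$ is treated, each $y$ between $u$ and $z$ satisfies $y\perp z$ or $y\prec z$. In the second case $u\perp y$ by (L2). The right side is symmetric.

Let $K^\circ$ be the diary obtained from a non-empty sketch $K$ by retiring the discarded points after each move, from left to right. The set $K$ witnesses none of the new levels, so it is a closed subset of $K^\circ$ of type $K$.

\begin{lemma}\label{lem:amalgam}
Let $K$ be a non-empty closed subset of a sketch $W$. Some sketch contains a copy $A$ of $W$ and a copy $B$ of $K^\circ$ with $A(K)=B(K)$.
\end{lemma}
\begin{proof}
Consider a move of $W$ on a level met by $K$. Let $z_1\lex\dots\lex z_p$ be the points of its result which are discarded in the sketch $K$. Directly after this move, split each $z_i$, and retire $z_1^1,\dots,z_p^1$ in this order. This restores the result of the move, with $z_i^0$ in the role of $z_i$. We then continue as in $W$. Do this on every level met by $K$.

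The nodes of $W$ witness no new level, so they form a copy $A$ of $W$. Let $B$ be the closure of $K$ together with the new leaves. These leaves witness no level of $W$ outside $K$, because each extends a node on the preceding level of $K$. The new splittings are not witnessed by $B$, because $z_i^0$ has no extension in $K$ or among the new leaves. The order of moves in a retirement is preserved under passing to a substructure. Hence $B$ is a copy of $K^\circ$, and $A(K)=B(K)$.
\end{proof}

A set of nodes of $D$ is \emph{large} if it equals $\cl(\bP')$ for a copy $\bP'$ of $\bP$.

\begin{lemma}\label{lem:ramsey}
Let $Y$ be large and let $K$ be a sketch.
\begin{enumerate}
\item $Y$ contains a copy of $K$.
\item Every finite colouring of the copies of $K$ in $Y$ is constant on the copies contained in some large $Y'\subseteq Y$.
\item For closed $J\subseteq K$ there is a large $Y'\subseteq Y$ in which every copy of $J$ equals $A(J)$ for some copy $A\subseteq Y$ of $K$.
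\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $K$ is non-empty. By Theorem~\ref{thm:BCD}, $Y$ contains a copy of $K^\circ$. This gives (1).

If $K$ is a diary, (2) also follows from Theorem~\ref{thm:BCD}. Indeed, colour each embedding of its poset of leaves by its type and, where applicable, by the given colour. On some copy of $\bP$ there are no more colours than types, and every type occurs. So the colour depends only on the type.

Now let $K$ be arbitrary. Every node of $\cl(\bP')$ is extended by a leaf in $\bP'$. Every level of $\cl(\bP')$ contains such a leaf or is witnessed by two of them. Therefore each copy of $K$ in $\cl(\bP')$ lies in the closure of at most $3|K|$ leaves of $\bP'$.

Consider the finitely many diaries $W$ with at most $3|K|$ leaves and a marked copy of $K$; the diary $K^\circ$ is among them. Colour each copy $A$ of such a $W$ by the colour of $A(K)$. By the case of diaries, all these colourings are constant in some large $Y'\subseteq Y$. By (1), $Y'$ contains a copy of the sketch from Lemma~\ref{lem:amalgam}. So the constant for $W$ equals the constant for $K^\circ$. This proves (2).

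For (3), colour the copies of $J$ according to whether they extend to a copy of $K$ in $Y$, and apply (2). By (1), at least one copy of $J$ in $Y'$ extends, so all of them do.
\end{proof}

\section{Canonical colourings}

Let $u$ be a node on level $p$ of a sketch $J$ which is not critical and has no proper extension in $J$. Then $J\setminus\{u\}$ is closed. We may \emph{double} $u$: insert a splitting of $u$ directly below level $p$, and discard both halves after the move of level $p$. That move remains allowed, since its conditions concern one non-critical point at a time. The new sketch contains two copies of $J$ which differ only in $u$. We call any pair of copies of this type, in either order, \emph{$u$-twins}.

\begin{lemma}\label{lem:key}
Let $\chi$ and $\chi'$ colour the copies of sketches $J$ and $J'$ in a large set $Y$. Suppose that the truth of each of $\chi(A)=\chi(B)$, $\chi(A)=\chi'(B)$ and $\chi'(A)=\chi'(B)$ depends only on the type of $(A,B)$. Suppose also that $\chi(A)=\chi'(B)$ for some $A\ne B$. Then, after possibly exchanging $(J,\chi)$ with $(J',\chi')$, there is a closed $H\subsetneq J$ such that $\chi(A')$ depends only on $A'(H)$.
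\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ramsey}(1), every configuration that we build in a sketch occurs in $Y$. So we can compare colours inside arbitrary sketches.

Put $U=\cl(A\cup B)$, and let $\ell$ be the highest level of $D$ on which $A$ and $B$ differ. Write $A_\ell,B_\ell,U_\ell$ for the parts of these sets on level $\ell$. Above level $\ell$ the sets $A$, $B$ and $U$ coincide, and $U_\ell=A_\ell\cup B_\ell$.

\smallskip
\emph{Case 1: one of $A_\ell,B_\ell$ is empty.} By symmetry let $B_\ell=\emptyset$, and let $A_\ell$ correspond to $J_p$. The set $A$ does not witness $\ell$, since otherwise $B$ would too. So $H=J\setminus J_p$ is closed.

Let $A',A''$ be copies of $J$ with $A'(H)=A''(H)$, and put $V=\cl(A'\cup A'')$. Let $k$ be the level of $A'(J_{p-1})$, with $k=-1$ if $p=0$. Corresponding nodes of $A'(J_p)$ and $A''(J_p)$ have the same ancestor on level $k+1$. Hence $V$ coincides with $A'$ up to level $k$, and the first level of $V$ above $k$ has the level structure $J_p$. So does $U_\ell$. We can therefore form a sketch by taking the part of $U$ below level $\ell$ and continuing with the part of $V$ above level $k$. In this sketch put
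\begin{align*}
\tilde A'&=(A\text{ below }\ell)\cup(A'\text{ above }k),\\
\tilde A''&=(A\text{ below }\ell)\cup(A''\text{ above }k),\\
\tilde B&=(B\text{ below }\ell)\cup(A'(H)\text{ above }k).
\end{align*}
The upper part of a closure depends only on the given nodes in the upper part. Its lower part depends only on the given nodes in the lower part and on which points of $J_p$, at the junction, are extended in the upper part of the closure. It follows that $(\tilde A',\tilde B)$ and $(\tilde A'',\tilde B)$ have the type of $(A,B)$, and that $(\tilde A',\tilde A'')$ has the type of $(A',A'')$. Thus $\chi(\tilde A')=\chi'(\tilde B)=\chi(\tilde A'')$, and so $\chi(A')=\chi(A'')$.

\smallskip
\emph{Case 2: both $A_\ell$ and $B_\ell$ are non-empty.} By symmetry there is $u\in A_\ell\setminus B_\ell$. Since $B$ is closed, $u$ is not critical and has no proper extension in $U$. Regard $u$ as a node of $J_p$ and put $H=J\setminus\{u\}$. Doubling $u$ in $U$ produces $u$-twins $A^0,A^1$ such that both $(A^0,B)$ and $(A^1,B)$ have the type of $(A,B)$. Hence all $u$-twins have equal colours under $\chi$.

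Let $A'\ne A''$ be copies of $J$ with $A'(H)=A''(H)$. Their two versions of $u$ lie on the same level. Every level witnessed by one version together with a node of $A'(H)$ is already a level of $A'$. So $\cl(A'\cup A'')$ arises from $J$ by doubling $u$ and possibly inserting, after the new splitting, a new $\perp$ or a new $\prec$ between the two versions. If neither is inserted, then $A'$ and $A''$ are $u$-twins and we are done.

Otherwise split $u$ twice directly below level $p$ of $J$, obtaining $u_1\lex u_2\lex u_3$. In the case of $\perp$, label $u_2\perp u_3$; condition (A) is vacuous. In the case of $\prec$, label $u_1\prec u_3$; condition (B) is the same as for the corresponding move in $\cl(A'\cup A'')$. Then continue as in $J$. We obtain three copies of $J$. Two of them form a pair of the type of $(A',A'')$, and the third is a $u$-twin of both. Hence $\chi(A')=\chi(A'')$.
\end{proof}

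The next lemma will show that our list is irredundant.

\begin{lemma}\label{lem:free}
If $J$ is a proper closed subset of a sketch $H$, then some sketch contains distinct copies $A,B$ of $H$ with $A(J)=B(J)$.
\end{lemma}
\begin{proof}
Let $p$ be the highest level on which $J$ and $H$ differ. If $J$ meets level $p$, then any $u\in H_p\setminus J$ is non-critical and has no proper extension, and we double it.

Otherwise $H$ does not witness level $p$. We insert the following moves directly below level $p$, according to the move on that level.
\begin{enumerate}
\item For a splitting of $v$, some half $v^i$ is discarded in $H$. Split $v$ and discard $v^i$.
\item For a new $\perp$ or $\prec$ on $\{v,w\}$, name the points so that the successor of $w$ is discarded in $H$. Split $w$. Perform the move on $v$ and one half of $w$, and discard that half. Use the half nearer to $v$ for $\perp$ and the farther half for $\prec$, so that (A) or (B) is inherited.
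\item For a leaf $v$, split $v$, label $v^0\perp v^1$, and delete $v^0$ as a leaf.
\end{enumerate}
In each case we return to the structure $H_p$, and the original nodes form a copy $A$ of $H$. To obtain $B$, replace level $p$ of $A$ by the last inserted level, omitting the unused half in (2) and (3). The other inserted levels and the original level $p$ are not witnessed by $B$. So $B$ is a copy of $H$, and it differs from $A$ only in $H_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
For $S\in\Tl(\bQ)$, embeddings of type $S$ correspond bijectively to copies of $S$. Choose a large set $Y$ and closed sets $J_S\subseteq S$ such that, for embeddings $f$ of type $S$ into $Y$, the colour $\chi(f)$ depends only on $\hat f[J_S]$. Taking $J_S=S$ shows that this is possible. Make the choice so that $\sum_S|J_S|$ is minimal.

By Lemma~\ref{lem:ramsey}(3) there is a large $Y'\subseteq Y$ in which every copy of every $J_S$ extends to a copy of $S$ in $Y$. Thus $\chi$ induces a colouring $\chi_S$ of all copies of $J_S$ in $Y'$. Apply Lemma~\ref{lem:ramsey}(2) to each of the finitely many types of pairs. After shrinking $Y'$, the truth of $\chi_S(A)=\chi_{S'}(B)$ depends only on $S$, $S'$ and the type of $(A,B)$.

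By Lemma~\ref{lem:key} and minimality, $\chi_S(A)=\chi_{S'}(B)$ implies $A=B$. If $J_S\cong J_{S'}$, all pairs $(A,A)$ have the same type, so $\chi_S$ and $\chi_{S'}$ agree everywhere or nowhere. Put $S\sim S'$ if $J_S\cong J_{S'}$ and they agree. This scheme describes $\chi$ on the copy $\bP'$ with $Y'=\cl(\bP')$.

Now suppose that two schemes, with closed sets $J_S$ and $J'_S$, define the same relation in a large set $Y$. Fix $S$ and put $H=\cl(J_S\cup J'_S)$. For copies $A,B\subseteq Y$ of $S$, the equality $A(J_S)=B(J_S)$ implies $A(J'_S)=B(J'_S)$, and hence $A(H)=B(H)$. If $H\ne J_S$, then Lemma~\ref{lem:free} together with Lemma~\ref{lem:ramsey}(1) and (3) gives copies of $S$ in $Y$ contradicting this. So $J'_S\subseteq J_S$, and by symmetry $J'_S=J_S$.

Finally, if $J_S\cong J_{S'}$, then by Lemma~\ref{lem:ramsey}(1) and (3) some copy of $J_S$ extends in $Y$ both to a copy of $S$ and to a copy of $S'$. The corresponding embeddings are equivalent if and only if $S\sim S'$. Hence the two schemes coincide.
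\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:size} determines $\log\brd(\bQ)$ up to $o(n^2)$ when almost all pairs of $\bQ$ are comparable. For general $\bQ$ we have not determined the term of order $n^2$. For the antichain $\mathbf A_n$, Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\[
4^{-N}N!\le\brd(\mathbf A_n)\le n^{5n}N!.
\]

\begin{question}
What is the limiting behaviour of $(\brd(\mathbf A_n)/N!)^{1/N}$?
\end{question}

Adding comparabilities to $\bQ$ cannot increase $e(\bQ^{\op}\times\bQ)$. By Theorem~\ref{thm:size}, it therefore cannot increase $\brd(\bQ)$ by more than a factor $e^{O(n^2)}$.

\begin{question}
Is it true that adding comparabilities to $\bQ$ never increases $\brd(\bQ)$?
\end{question}

\end{document}
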